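\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Shape}{\mathcal S}
\newcommand{\Vol}{\operatorname{Vol}}

\title{A short proof that Yuan's K\"ahler form on $(\C^*)^2$\\ has no almost-toric fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yuan's theorem that a certain exact K\"ahler form on
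$(\C^*)^2$ has no almost-toric fibration. The only substantial inputs are the
Arnold--Liouville theorem and Gromov's theorem that a closed exact Lagrangian
in a cotangent bundle meets the zero section. The argument works in every
dimension, so it also excludes almost-toric fibrations for Yuan's product
examples on $(\C^*)^n$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed that mirror manifolds carry dual
fibrations by Lagrangian tori, in general with singular fibers. Almost-toric
fibrations \cite{LeungSymington} are a standard symplectic model for this
structure.

On $X=(\C^*)^2$, the orbits of the compact torus form a Lagrangian fibration
for every invariant exact K\"ahler form. Yuan \cite{Yuan} found that without
invariance there may be no fibration. With
$d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, the example is
\begin{equation}\label{eq:potential}
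\omega=dd^c\Phi,\qquad
\Phi=\log\!\left(1+|z_1|^2+|z_2|^2+\tfrac14|z_1^2+z_2^2|^2\right).
\end{equation}

\begin{theorem}[{Yuan \cite[Theorem~1.4]{Yuan}}]\label{thm:main}
There is no almost-toric fibration on $(X,\omega)$. In particular, there is no
smooth Lagrangian torus fibration.
\end{theorem}

Our aim is a simpler proof. Section~\ref{sec:model} identifies $X$ with a domain
of volume $1$ in the cotangent bundle of a torus. In
Section~\ref{sec:fibrations} we show that a singular or homologically degenerate
fiber would produce a complete symplectic flow with nonzero flux. In
Section~\ref{sec:shape}, Gromov's theorem excludes such a flow and forces the
action classes of the fibers to fill the Lagrangian shape. The shape then has
area at most $1$. Section~\ref{sec:tori} exhibits tori whose action classes
cover area $4/3$.

The same proof applies to Yuan's product K\"ahler forms
$\omega_n=dd^c\bigl(\Phi+\sum_{j=3}^n\log(1+|z_j|^2)\bigr)$, for which
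\cite[Corollary~1.5]{Yuan} excludes smooth fibrations.

\begin{corollary}[All dimensions]\label{cor:higher}
For each $n\ge2$, there is no almost-toric fibration, smooth or singular, on
$((\C^*)^n,\omega_n)$.
\end{corollary}

\paragraph*{\normalfont\itshape Earlier work and scope.}
We assume no result of \cite{Yuan}, but we keep its strategy of comparing volume
with the shape of Sikorav and Eliashberg \cite{Sikorav,Eliashberg}. The map in
Section~\ref{sec:model}, the use of collapsing cycles to detect singular fibers,
and the two triangles in Section~\ref{sec:tori} are also taken from that paper.
Each of its three main steps is replaced.
\begin{itemize}
\item To exclude singular fibers, \cite[Section~4]{Yuan} analyzes the elliptic
locus and uses Poincar\'e duality, a Leray spectral sequence, the classification
of open surfaces, and Morse theory. We move loops into nearby fibers and apply a
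partition of unity.
\item To bound the shape from above, \cite[Section~5]{Yuan} proves that the base
is contractible and the action map is injective. It then applies global
action--angle coordinates and Sikorav's computation of the shape of a product.
We need only that the image of the action map is open and closed in the shape.
\item To bound the shape from below, \cite[Section~6]{Yuan} takes limits of
special Lagrangian tori and applies a family of Liouville flows. We obtain each
required torus directly from a closed curve in a rectangle.
\end{itemize}
Our intermediate statements have different hypotheses from those of
\cite{Yuan} and do not subsume them. The special Lagrangian obstruction
\cite[Corollary~1.3]{Yuan} is a separate result, which we do not revisit.

\section{A flat model for the K\"ahler form}\label{sec:model}

Let $\T^n=(\R/\Z)^n$. Give $T^*\T^n=\R^n\times\T^n$ the coordinates $(p,\theta)$
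and the forms $\lambda_0=p\cdot d\theta$ and $\omega_0=d\lambda_0$. We write
$\Vol$ for the volume defined by $\omega_0^n/n!$, and $\Vol_n$ for Lebesgue
measure on $\R^n$.

The substitution $w_j=\sqrt{p_j}\,e^{2\pi i\theta_j}$ identifies
$(0,\infty)^n\times\T^n$ with $(\C^*)^n$, and $\lambda_0$ with $d^c|w|^2$.
For an open set $W\subset\C^n$ we thus regard
\[
W^*=W\cap(\C^*)^n
\]
as an open subset of $T^*\T^n$. The open unit disk $\D\subset\C$ has area $1$ in
this normalization. On $\C^2$ we also use the unitary coordinates $(u,v)$ and
the bidisk $P$ given by
\[
u=\frac{w_1+iw_2}{\sqrt2},\qquad v=\frac{w_1-iw_2}{\sqrt2},\qquad
P=\{|u|<1,\ |v|<1\}.
\]
The axes $w_1=0$ and $w_2=0$ are the lines $u=-v$ and $u=v$, respectively.

\begin{proposition}\label{prop:model}
The manifold $(X,\omega)$ is symplectomorphic to $P^*$, and
$((\C^*)^n,\omega_n)$ is symplectomorphic to $(P\times\D^{n-2})^*$.
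Both have volume $1$.
\end{proposition}

\begin{proof}
The diffeomorphism $\rho:\C\to\D$, $\rho(\zeta)=\zeta/\sqrt{1+|\zeta|^2}$,
satisfies
\[
\rho^*d^c|\zeta|^2=\frac{|\zeta|^2}{1+|\zeta|^2}\,\frac{d\arg\zeta}{2\pi}
=d^c\log(1+|\zeta|^2).
\]
In the unitary coordinates, $\Phi=\log(1+|u|^2)+\log(1+|v|^2)$ and
$\lambda_0=d^c(|u|^2+|v|^2)$. Hence $(u,v)\mapsto(\rho(u),\rho(v))$ is a
diffeomorphism $\C^2\to P$ pulling $\lambda_0$ back to $d^c\Phi$. It carries $X$
onto $P^*$, since $\rho(u)=\pm\rho(v)$ exactly when $u=\pm v$. For $n>2$, apply
$\rho$ to the remaining coordinates as well. The image is a unit polydisk with a
null set removed.
\end{proof}

\section{Almost-toric fibrations and flux}\label{sec:fibrations}

We use the local models of \cite[Definition~2.2]{LeungSymington}. For $n=2$,
their products are the four models of \cite[Definition~4.2]{Yuan}.

\begin{definition}[Almost-toric fibration]\label{def:fibration}
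Let $M$ be a symplectic $2n$-manifold without boundary, and let $B$ be a
connected $n$-manifold with corners. A smooth proper surjection $\pi:M\to B$
with connected fibers $F_b=\pi^{-1}(b)$ is \emph{almost-toric} if, in suitable
Darboux coordinates centered at any given point and coordinates on $B$ centered
at its image, it is a product of maps of the following kinds:
\[
\begin{aligned}
\R^2&\to\R, & (x,y)&\mapsto x &&\text{(regular)},\\
\R^2&\to[0,\infty), & (x,y)&\mapsto x^2+y^2 &&\text{(elliptic)},\\
\R^4&\to\R^2, & (x,y)&\mapsto(x_1y_1+x_2y_2,\ x_1y_2-x_2y_1)
&&\text{(focus--focus)}.
\end{aligned}
\]
It is a \emph{smooth Lagrangian torus fibration} if only regular factors occur.
\end{definition}

The Arnold--Liouville theorem \cite[Section~1]{Duistermaat} states that over a
small neighborhood $U$ of a regular value, $\pi$ is a projection
$U\times\T^n\to U$ and the symplectic form is $\sum_k dI_k\wedge d\psi_k$.
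Here $I$ and $\psi$ are coordinates on $U$ and $\T^n$. If the symplectic form
has a primitive, we may take $I_k$ to be its period over the $k$th circle of the
fiber.

In the variables $\zeta=x_1-ix_2$ and $\eta=y_1+iy_2$, the focus--focus map is
the product $\zeta\eta$. Thus all three models are open maps to the indicated
targets, and $\pi$ is open. By Sard's theorem, the union of the regular fibers
is therefore dense in $M$.

\begin{lemma}[Moving loops into a fiber]\label{lem:loops}
Each $b\in B$ has an open neighborhood $U$ such that, for every $b'\in U$, every
loop in $\pi^{-1}(U)$ is freely homotopic in $M$ to a loop in $F_{b'}$.
\end{lemma}

\begin{proof}
Call an open subset of $M$ \emph{good} if it is contractible and its
intersection with each fiber is path connected or empty. On a disk about the
origin, the fibers of the first two models are chords, circles, or a point. On a
bidisk about the origin, the fibers of $\zeta\eta$ are annuli or two disks with
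a common point. So every point of $M$ has a good neighborhood.

Cover $F_b$ by finitely many open balls centered on $F_b$, so small that any two
which meet lie in a common good set. Since $\pi$ is proper and open, $b$ has an
open neighborhood $U$ such that the balls cover $\pi^{-1}(U)$ and each ball
meets every fiber over $U$.

Cut a loop in $\pi^{-1}(U)$ into arcs, each contained in a ball. Deform each arc
within its ball, with fixed endpoints, so that it passes through a point of
$F_{b'}$. The path between two consecutive such points lies in two intersecting
balls, hence in a good set. It can therefore be deformed into $F_{b'}$ with
fixed endpoints.
\end{proof}

For an open set $M\subset T^*\T^n$ and $\xi\in\R^n$, we say that a vector field
$Y$ on $M$ has \emph{flux $\xi$} if $\iota_Y\omega_0-\xi\cdot d\theta$ is exact.

\begin{proposition}[Regularity]\label{prop:regularity}
Let $M\subset T^*\T^n$ be open, and assume that no complete vector field on $M$
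has flux $\xi\ne0$. Then an almost-toric fibration $\pi:M\to B$ has no critical
points, and $d\theta_1,\dots,d\theta_n$ restrict to a basis of $H^1(F_b;\R)$ for
every $b$.
\end{proposition}

\begin{proof}
Suppose that $\alpha=\xi\cdot d\theta$ is exact on some regular fiber. Let $U$
be as in Lemma~\ref{lem:loops}. If the periods of $\alpha$ vanish on one fiber
over $U$, then $\alpha$ is exact on $\pi^{-1}(U)$, so its periods vanish on all
fibers over $U$. As $B$ is connected, $\alpha$ is exact on every such
$\pi^{-1}(U)$.

Choose a locally finite open cover $\{U_i\}$ of $B$ with $\alpha=df_i$ on
$\pi^{-1}(U_i)$, and let $\{h_i\}$ be the pullback to $M$ of a subordinate
partition of unity. Define a vector field $Y$ with flux $\xi$ by
\[
\iota_Y\omega_0=\alpha-d\Bigl(\sum_i h_if_i\Bigr)=-\sum_i f_i\,dh_i.
\]
This form restricts to zero on the regular fibers. They are Lagrangian, so $Y$
is tangent to them, and by density $d\pi(Y)=0$ everywhere. Each trajectory of
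$Y$ thus stays in a compact fiber. Hence $Y$ is complete, and $\xi=0$. This
shows that the $n$ forms $d\theta_j$ give a basis of $H^1(F;\R)$ for every
regular fiber $F$.

Now suppose that $\pi$ has a critical point. In the local model there, some
component $h$ of $\pi$ is $x^2+y^2$ or $x_1y_2-x_2y_1$. In either case the
Hamiltonian flow of $h$ is a rotation. Take a point on a regular fiber $F$ close
to the critical point. Its orbit is a small loop, on which every $d\theta_j$ has
period zero. But in action--angle coordinates this loop is a closed orbit of a
nonconstant linear flow on $F$, so it is nonzero in $H_1(F;\R)$. This
contradicts the preceding paragraph.
\end{proof}

\section{Lagrangian shape and volume}\label{sec:shape}

We use a variant of the Sikorav--Eliashberg shape that imposes no homological
condition on the tori. The action class below is the Liouville class of
\cite[Section~1.2.2]{PPS}. All Lagrangians are embedded and nonempty.

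\begin{definition}\label{def:shape}
A Lagrangian torus $L\subset T^*\T^n$ has \emph{action class} $a\in\R^n$ if
$\lambda_0-a\cdot d\theta$ is exact on $L$. The \emph{shape}
$\Shape(M)\subset\R^n$ of an open set $M\subset T^*\T^n$ is the set of action
classes of Lagrangian tori contained in $M$.
\end{definition}

The torus $\{p=a\}$ has action class $a$. The translation $p\mapsto p+c$ adds
$c$ to action classes, and the dilation $p\mapsto tp$ multiplies them by $t$.

\begin{theorem}[{Gromov \cite[2.3.B$''_4$]{Gromov}}]\label{thm:gromov}
A closed Lagrangian submanifold of $T^*\T^m$ on which $\lambda_0$ is exact meets
the zero section.
\end{theorem}

The following consequence goes back to Lalonde and Sikorav
\cite{LalondeSikorav}. We include its derivation.

\begin{lemma}\label{lem:intersection}
Two Lagrangian tori $K,L\subset T^*\T^n$ with the same action class intersect.
\end{lemma}

\begin{proof}
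After a translation, the common class is $0$. The diffeomorphism
\[
T^*\T^n\times T^*\T^n\to T^*\T^{2n},\qquad
(p,\theta;p',\theta')\mapsto(q,\varphi;q',\varphi')
=(p-p',\theta;\,p',\theta-\theta'),
\]
pulls $q\cdot d\varphi+q'\cdot d\varphi'$ back to
$p\cdot d\theta-p'\cdot d\theta'$. It therefore takes $K\times L$ to a closed
exact Lagrangian $\Lambda$.

If $K\cap L=\varnothing$, then on the compact set $\Lambda\cap\{q=0\}$ the
coordinate $\varphi'$ avoids a neighborhood $V$ of $0\in\T^n$. Choose
$g:\T^n\to\R$ with all critical points in $V$, by composing a Morse function
with a suitable diffeomorphism. For large $t$ we have $q'\ne t\,dg(\varphi')$ on
$\Lambda\cap\{q=0\}$. The shift $q'\mapsto q'-t\,dg(\varphi')$ then takes
$\Lambda$ to an exact Lagrangian disjoint from the zero section, contrary to
Theorem~\ref{thm:gromov}.
\end{proof}

\begin{proposition}[Shape--volume inequality]\label{prop:shape-volume}
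Let $W\subset\C^n$ be open and star-shaped about the origin. If $M=W^*$ has an
almost-toric fibration, then $\Shape(M)$ is open and
$\Vol_n\Shape(M)\le\Vol(M)$.
\end{proposition}

\begin{proof}
Write $\Shape=\Shape(M)$. A torus with action class $a$ meets $\{p=a\}$ by
Lemma~\ref{lem:intersection}, and $W$ contains a small polydisk about the
origin. Hence, for some $\varepsilon>0$,
\begin{equation}\label{eq:orthant}
(0,\varepsilon)^n\subset\Shape\subset(0,\infty)^n.
\end{equation}
Since $W$ is star-shaped, $t\Shape\subset\Shape$ for $0<t\le1$. Together with
\eqref{eq:orthant}, this shows that $\Shape$ is connected.

Suppose that a complete vector field on $M$ has flux $\xi$ and flow $\phi_t$.
By Cartan's formula, the forms $\phi_t^*d\theta_j-d\theta_j$ and
$\phi_t^*\lambda_0-\lambda_0-t\,\xi\cdot d\theta$ are exact. So if $L\subset M$
has action class $a$, then $\phi_t(L)$ has action class $a+t\xi$ for all
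$t\in\R$. By \eqref{eq:orthant}, $\Shape$ is nonempty and contains no line, so
$\xi=0$. Thus Proposition~\ref{prop:regularity} applies to the given fibration
$\pi:M\to B$. Every fiber $F_b$ is regular and has a unique action class
$A(b)\in\Shape$.

The local action coordinates for the primitive $\lambda_0$ are $I=NA$, where $N$
is the nonsingular integer matrix of periods of the $d\theta_j$ over the circles
of the fiber. Hence $A:B\to\R^n$ is a local diffeomorphism, and $A(B)$ is open.
As $|\det N|\ge1$,
\[
\Vol_nA(B)\le\int_B|dA_1\wedge\dots\wedge dA_n|
\le\int_B|dI_1\wedge\dots\wedge dI_n|=\Vol(M).
\]

It remains to show that $A(B)$ is closed in $\Shape$, for then $A(B)=\Shape$ by
connectedness. Let $A(b_k)\to a$, where $a$ is the action class of a torus
$L\subset M$. The translate of $L$ by $A(b_k)-a$ has the same action class as
$F_{b_k}$, so by Lemma~\ref{lem:intersection} it contains a point
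$x_k\in F_{b_k}$. The translations tend to zero and $L$ is compact, so a
subsequence of $(x_k)$ converges to a point $x\in L\subset M$. By continuity,
$A(\pi(x))=\lim A(b_k)=a$.
\end{proof}

\section{Explicit tori and the obstruction}\label{sec:tori}

Consider the open triangles
\[
T_1=\{a\in(0,\infty)^2:a_1+2a_2<2\},\qquad
T_2=\{a\in(0,\infty)^2:2a_1+a_2<2\}.
\]
The diagonal cuts $T_1\cup T_2$ into the triangle with vertices $(0,0)$,
$(2,0)$, $(2/3,2/3)$ and its mirror image. So $T_1\cup T_2$ has area $4/3$.
We realize its points by the standard device of sweeping a plane curve along a
Hamiltonian circle action; compare \cite[Section~5]{Auroux}.

\begin{proposition}[Tori with prescribed action]\label{prop:tori}
The shape of $P^*$ contains $T_1\cup T_2$.
\end{proposition}

\begin{proof}
Exchanging $w_1$ and $w_2$ exchanges $|u|$ and $|v|$, so it preserves $P^*$ and
$\lambda_0$. It therefore suffices to treat $a\in T_1$. Put $c=a_1+a_2$ and
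$m=\min(c,2-c)$, so that $0<a_2<m$. The rectangle
\[
Q=\{(s,t)\in\R^2:|s|<m/2,\ |t|<1/2\}
\]
has area $m$. Choose a smooth simple closed curve $\gamma\subset Q$ which runs
counterclockwise around the origin and encloses area $a_2$. Since
$0<c/2\pm s<1$ on $Q$, the formulas
\[
u=\sqrt{c/2+s}\;e^{2\pi i(\tau+t)},\qquad v=\sqrt{c/2-s}\;e^{2\pi i\tau}
\qquad(\tau\in\R/\Z)
\]
define an embedding $f:Q\times\R/\Z\to P$. It satisfies
\[
f^*\lambda_0=c\,d\tau+(c/2+s)\,dt,\qquad f^*\omega_0=ds\wedge dt.
\]
Here $w_1=(u+v)/\sqrt2$ never vanishes, because $|t|<1/2$, and
$w_2=(u-v)/(i\sqrt2)$ vanishes only where $s=t=0$. Hence
$L=f(\gamma\times\R/\Z)$ is a Lagrangian torus in $P^*$.

Along the $\tau$-circle, the periods of $(\lambda_0,d\theta_1,d\theta_2)$ are
$(c,1,1)$. Along $\gamma\times\{0\}$ they are $(a_2,0,1)$. Indeed, the first is
the enclosed area, and the second vanishes because $w_1$ has no zero on $Q$.
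For the third, the unique zero of $u-v$ on $Q$ has the orientation-preserving
linearization $\sqrt{c/2}\,(2s/c+2\pi it)$. Thus $\lambda_0-a\cdot d\theta$ has
period zero on both generators of $H_1(L;\Z)$, and $L$ has action class $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:model}, an almost-toric fibration on $(X,\omega)$ gives
one on $P^*$. Since $P$ is star-shaped about the origin,
Propositions~\ref{prop:tori} and~\ref{prop:shape-volume} yield the contradiction
\[
\tfrac43\le\Vol_2\Shape(P^*)\le\Vol(P^*)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Take products of the tori in Proposition~\ref{prop:tori} with the circles
$|w_j|^2=a_j\in(0,1)$, $j\ge3$. They show that the shape of
$(P\times\D^{n-2})^*$ contains $(T_1\cup T_2)\times(0,1)^{n-2}$, a set of measure
$4/3>1$. Now apply Propositions~\ref{prop:model} and~\ref{prop:shape-volume}.
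\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Auroux}
D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an
anticanonical divisor}, J. G\"okova Geom. Topol. \textbf{1} (2007), 51--91.

\bibitem{Duistermaat}
J.~J.~Duistermaat, \emph{On global action-angle coordinates},
Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{Eliashberg}
Y.~Eliashberg, \emph{New invariants of open symplectic and contact manifolds},
J. Amer. Math. Soc. \textbf{4} (1991), 513--520.

\bibitem{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{LalondeSikorav}
F.~Lalonde and J.-C.~Sikorav, \emph{Sous-vari\'et\'es lagrangiennes et
lagrangiennes exactes des fibr\'es cotangents},
Comment. Math. Helv. \textbf{66} (1991), 18--33.

\bibitem{LeungSymington}
N.~C.~Leung and M.~Symington, \emph{Almost toric symplectic four-manifolds},
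J. Symplectic Geom. \textbf{8} (2010), 143--187.

\bibitem{PPS}
G.~P.~Paternain, L.~Polterovich and K.~F.~Siburg, \emph{Boundary rigidity for
Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory},
Mosc. Math. J. \textbf{3} (2003), 593--619; arXiv:math/0207140.

\bibitem{Sikorav}
J.-C.~Sikorav, \emph{Rigidit\'e symplectique dans le cotangent de $T^n$},
Duke Math. J. \textbf{59} (1989), 759--763.

\bibitem{SYZ}
A.~Strominger, S.-T.~Yau and E.~Zaslow, \emph{Mirror symmetry is T-duality},
Nuclear Phys. B \textbf{479} (1996), 243--259.

\bibitem{Yuan}
H.~Yuan, \emph{An exact K\"ahler form on $(\C^*)^2$ without a global SYZ
fibration}, arXiv:2611.10532 (2026).

\end{thebibliography}
\endgroup
\end{document}
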